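\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\ii}{\mathrm i}
\newcommand{\ch}[2]{\chi_{#2}(\R^{#1})}
\newcommand{\chind}[2]{\chi^{\mathrm{ind}}_{#2}(\R^{#1})}

\title[Monochromatic unit-copies of bipartite graphs and cycles]{Monochromatic unit-copies of bipartite graphs and cycles in Euclidean spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a graph $H$, write $\chi_H(\R^n)$ for the least number of colors in a coloring of $\R^n$ in which no color class contains a copy of $H$ with all edges of length one. Axenovich, Liu, and Sagdeev proved that $\chi_H(\R^n)=\chi(\R^n)$ for forests and most even cycles. This has since been extended to all subgraphs of an edge layer of a hypercube.

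We prove the equality for every bipartite graph and every $n\ge4$. We prove its induced version for every $d$-degenerate bipartite graph and every $n\ge\max\{2,2d-1\}$. Both bounds on the dimension are best possible. It follows that, for $n\ge2$, the four-cycle in the plane is the only exception among even cycles. We also show that every $2$-coloring of the plane contains monochromatic induced unit-copies of all odd cycles of length at least $5$, and that $\chi_{C_k}(\R^2)=3$ for $k=5,7,9,11,13$.

For an arbitrary graph $H$ and $n\ge|V(H)|$, we show that $\chi_H(\R^n)$ equals its induced variant and depends only on the core of $H$. These results answer three questions of Axenovich, Liu, and Sagdeev. The first result has a short direct proof, while the others use a recent rigidity theorem of OpenAI.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The values of $\ch nH$ for bipartite graphs and cycles}

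Euclidean Ramsey theory, founded by Erd\H{o}s, Graham, Montgomery, Rothschild, Spencer, and Straus~\cite{EGMRSS}, asks which configurations must appear in one color when $\R^n$ is colored with a given number of colors. Its best known instance concerns the \emph{chromatic number} $\chi(\R^n)$, the least number of colors that suffices to separate all pairs of points at distance one. Axenovich, Liu, and Sagdeev~\cite{ALS} introduced a version in which the forbidden configuration is a flexible graph.

All our graphs are finite and have at least one edge. A \emph{unit-copy} of a graph $H$ is the image of an injective map $V(H)\to\R^n$ that sends adjacent vertices to points at distance $1$. It is \emph{induced} if no other two vertices are sent to points at distance $1$. The least number of colors in a coloring of $\R^n$ without a monochromatic unit-copy of $H$ is denoted by $\ch nH$. If only induced unit-copies are forbidden, we write $\chind nH$. No regularity is assumed of the color classes.

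The main result of~\cite[Theorem~1.1]{ALS} says, for every $n\ge 2$, that $\chind nH=\ch nH=\chi(\R^n)$ if $H$ is a forest or an even cycle other than $C_4,C_6,C_{10}$, and that
\begin{equation}\label{eq:ALS}
\ch n{C_{2\ell+1}}=\lceil\chi(\R^n)/2\rceil\qquad\text{for all }\ell\ge\ell_0(n).
\end{equation}
Alm\'asi, Axenovich, and Sagdeev~\cite{AAS} extended the equality $\ch nH=\chi(\R^n)$ to all \emph{layered} graphs, that is, subgraphs of an edge layer of a hypercube. This class includes $C_6$ and $C_{10}$, but no graph containing $C_4$. Our first result covers all bipartite graphs. Recall that a graph is \emph{$d$-degenerate} if its vertices can be ordered so that each has at most $d$ earlier neighbors.

\begin{theorem}\label{thm:bip}
Let $H$ be a bipartite graph.
\begin{enumerate}
\item If $n\ge4$, then $\ch nH=\chi(\R^n)$.
\item If $H$ is $d$-degenerate and $n\ge\max\{2,2d-1\}$, then $\chind nH=\ch nH=\chi(\R^n)$.
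\end{enumerate}
\end{theorem}

Neither $4$ nor $2d-1$ can be lowered, see Section~\ref{sec:sharp}. The case $d=1$ of item~(2) is the result of~\cite{ALS} on forests, and the case $d=2$ gives the first item of our theorem on cycles.

\begin{theorem}\label{thm:cycles}
\
\begin{enumerate}
\item If $n\ge3$ and $\ell\ge2$, then $\chind n{C_{2\ell}}=\ch n{C_{2\ell}}=\chi(\R^n)$.
\item If $n\ge3$ and $\ell\ge1$, then $\chind n{C_{2\ell+1}}=\ch n{C_{2\ell+1}}$, and this number is non-decreasing in $\ell$. In particular, \eqref{eq:ALS} holds for induced unit-copies when $n\ge3$.
\item If $\ell\ge2$, then $\ch2{C_{2\ell+1}}\ge\chind2{C_{2\ell+1}}\ge3$. Both numbers equal $3$ for $2\le\ell\le6$.
\end{enumerate}
\end{theorem}

It is known that $\ch2{C_4}\le4<\chi(\R^2)$, see~\cite[Proposition~1.7]{ALS} and de Grey~\cite{dG}. Together with~\cite{AAS,ALS}, item~(1) therefore shows that, for $n,\ell\ge2$,
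\[
\ch n{C_{2\ell}}=\chi(\R^n)\quad\text{if and only if}\quad(n,\ell)\ne(2,2).
\]
A computer check in~\cite{ALS} gave $\ch2{C_{2\ell+1}}\ge3$ for $\ell\ge13$, and \cite[Question~3]{ALS} asks for the least $\ell$ for which this inequality holds. Since $\ch2{C_3}=2$, item~(3) shows that the answer is $\ell=2$. It also shows that one can take $\ell_0(2)=2$ in~\eqref{eq:ALS} if and only if $\chi(\R^2)\le6$.

\subsection{Results for arbitrary graphs}

A \emph{homomorphism} from $H$ to $G$ is a map $V(H)\to V(G)$ that sends edges to edges. The \emph{core} of $H$ is a smallest subgraph of $H$ to which $H$ has a homomorphism. Bipartite graphs are those with core $K_2$, so the next result puts Theorem~\ref{thm:bip} in a wider setting.

\begin{theorem}\label{thm:general}
Let $H$ be a graph.
\begin{enumerate}
\item If $H$ is $m$-partite and $n\ge2m$, then $\ch nH\ge\ch n{K_m}$, with equality if $H$ contains $K_m$.
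\item If $n\ge|V(H)|$, then $\chind nH\ge\ch nG$ for every graph $G$ to which $H$ has a homomorphism. In particular, $\chind nH=\ch nH=\ch n{\operatorname{core}(H)}$.
\end{enumerate}
\end{theorem}

Items~(1) and~(2) give positive answers to Questions~8 and~7 of~\cite{ALS}, respectively. The bound $2m$ is best possible for every $m\ge2$.

\subsection{Limits of unit-copies}

The proofs in~\cite{AAS,ALS} go through Cartesian powers of graphs. We instead let a unit-copy of $H$ collapse onto a smaller configuration.

A finite non-empty set $\cT\subseteq(\R^n)^h$ is \emph{$N$-branching} if, for each $(x_1,\dots,x_h)\in\cT$ and each $j\in[h]=\{1,\dots,h\}$, the members of $\cT$ that begin with $x_1,\dots,x_{j-1}$ have at least $N$ different $j$th entries. A finite set $Y\subseteq\R^n$ is an \emph{(induced) $H$-limit} if there are an ordering $v_1,\dots,v_h$ of $V(H)$ and points $y_1,\dots,y_h\in Y$, not necessarily distinct, with the following property. For all $\varepsilon>0$ and $N$, there is an $N$-branching set $\cT$ such that, for every $(x_1,\dots,x_h)\in\cT$, the map $v_j\mapsto x_j$ gives an (induced) unit-copy of $H$ and $\|x_j-y_j\|<\varepsilon$ for all $j$.

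\begin{theorem}\label{thm:limit}
Let $n\ge2$. If some $r$-coloring of $\R^n$ has no monochromatic (induced) unit-copy of $H$, then some $r$-coloring of $\R^n$ has no monochromatic (induced) $H$-limit.
\end{theorem}

We apply this theorem to four kinds of limits.

\begin{proposition}\label{pro:limits}
The following statements hold in $\R^n$.
\begin{enumerate}
\item If $H$ is $m$-partite and $n\ge2m$, then every unit-copy of $K_m$ is an $H$-limit.
\item If $H$ has a homomorphism to $G$ and $n\ge|V(H)|$, then every unit-copy of $G$ is an induced $H$-limit.
\item If $k\ge k'\ge3$ are odd and $n\ge3$, then every unit-copy of $C_{k'}$ is an induced $C_k$-limit.
\item If $H$ is bipartite and $d$-degenerate and $n\ge\max\{2,2d-1\}$, then every unit-copy of $K_2$ is an induced $H$-limit.
\end{enumerate}
\end{proposition}

\subsection{Background and known results}

Falconer~\cite{Fal} proved in 1981 that a proper coloring of the plane with measurable color classes needs five colors. For arbitrary colorings this was shown only in 2018~\cite{dG}. The two settings were connected in 2026. OpenAI~\cite{OAI} turned arbitrary proper colorings of the plane into measurable ones that are proper almost everywhere, and deduced that $\chi(\R^2)\ge6$. Davies~\cite{Dav} proved by arithmetic methods that $\chi(\R^n)$ equals the measurable chromatic number for $n\ge4$. Koshelev, Kupavskii, and Voronov~\cite{KKV} adapted the method of~\cite{OAI} to prove the same for $n=3$. These results forbid a pair of points, whereas we need to forbid configurations of arbitrary size.

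We use one theorem from this line of work. Let $\A$ be the field of real algebraic numbers, and let $D_n$ be the compact metrizable group of characters of the countable discrete group $(\A^n,+)$. Call a character \emph{continuous} if it has the form $x\mapsto e^{\ii\eta\cdot x}$ with $\eta\in\R^n$. The continuous characters form a $\sigma$-compact, and hence Borel, set. A rotation $g\in SO_n(\A)$ acts on $D_n$ by $\xi\mapsto\xi\circ g$.

\begin{lemma}[{OpenAI~\cite[Theorem~2.3]{OAI}}]\label{lem:rigidity}
An $SO_2(\A)$-invariant Borel probability measure on $D_2$ that gives measure zero to the set of continuous characters is the Haar measure of $D_2$.
\end{lemma}

We take Lemma~\ref{lem:rigidity} from the preprint~\cite{OAI} without reproving it. Theorem~\ref{thm:bip}~(1) does not depend on it, but our other lower bounds do. The plan of replacing a coloring by a random one, and then by continuously varying color weights, also comes from~\cite{OAI}.

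Two standard facts are used throughout. First, if $G$ is a subgraph of $H$, then
\begin{equation}\label{eq:trivial}
\chind nH\le\ch nH\le\ch nG\le\chi(\R^n).
\end{equation}
Second, by the compactness theorem of de Bruijn and Erd\H{o}s~\cite{dBE} in its hypergraph form, $\R^n$ has an $r$-coloring in which no member of a given family of finite sets is monochromatic, provided that every finite subset of $\R^n$ has one. We write $S(x)$ for the unit sphere centered at $x$.

Section~\ref{sec:limits} contains the proofs of Theorem~\ref{thm:limit} and Proposition~\ref{pro:limits}. In Section~\ref{sec:general} we prove Theorems~\ref{thm:bip}, \ref{thm:cycles}~(1)--(2), and~\ref{thm:general}. Odd cycles in the plane need further ideas and are treated in Section~\ref{sec:plane}. Open problems are collected in Section~\ref{sec:open}.

\section{Proofs of the results on limits of unit-copies}\label{sec:limits}

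\subsection{Preliminary lemmas}

In this subsection $n\ge2$, and $\Omega\subseteq[r]^{\A^n}$ is a non-empty set of colorings that is closed in the product topology and invariant under translations by $\A^n$ and under $SO_n(\A)$. For $i\in[r]$ and $x\in\A^n$, let $f_i(x)\colon\Omega\to\{0,1\}$ be the indicator of the event that $x$ has color $i$.

For $n\ge3$ the discrete group $SO_n(\A)$ is not amenable, so we cannot average over all rotations at once. We average over one coordinate plane at a time.

\begin{lemma}\label{lem:correlation}
There are a Borel probability measure $\PP$ on $\Omega$ and continuous functions $\psi_1,\dots,\psi_r$ on $\R^n$ such that $\E[f_i(x)f_i(x')]=\psi_i(x-x')$ for all $i\in[r]$ and all distinct $x,x'\in\A^n$.
\end{lemma}

\begin{proof}
Let $\mathcal M$ be the set of translation-invariant Borel probability measures on $\Omega$. It is convex and weak* compact, and it is non-empty since $\A^n$ is abelian. For $\mu\in\mathcal M$, the function $x\mapsto\int f_i(0)f_i(x)\,d\mu$ is positive definite on $\A^n$. By Bochner's theorem it equals $\widehat{\nu_i}(x)=\int\xi(x)\,d\nu_i(\xi)$ for a unique finite positive measure $\nu_i=\nu_i(\mu)$ on $D_n$. The map $\mu\mapsto\nu_i(\mu)$ is affine and weak* continuous. For $g\in SO_n(\A)$, let $\mu^g\in\mathcal M$ be the image of $\mu$ under $\omega\mapsto\omega\circ g$. Passing from $\mu$ to $\mu^g$ replaces $\widehat{\nu_i}(x)$ by $\widehat{\nu_i}(gx)$.

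Let $Z$ be the union of the coordinate hyperplanes, and identify $\A^k$ with the span of the first $k$ basis vectors. Call $\mu$ \emph{$k$-good} if, for every $i$, we can write $\nu_i(\mu)=\alpha_i+\beta_i$ with positive measures such that $\alpha_i$-almost every character is continuous on $\A^k$ and $\widehat{\beta_i}$ vanishes outside $Z$. Every $\mu\in\mathcal M$ is $0$-good.

\textbf{Step 1.} We show that, for $1\le k<n$, a $(k-1)$-good measure $\mu$ yields a $(k+1)$-good one. Since $(k+1)$-good measures are $k$-good, it follows that an $n$-good measure exists.

Let $K\cong SO_2(\A)$ be the group of algebraic rotations in the coordinates $k,k+1$. It is countably infinite and abelian. Average the images of $\mu$, $\alpha_i$, and $\beta_i$ over a F{\o}lner sequence of $K$, and pass to a subsequence along which all these averages converge. The limits $\mu'\in\mathcal M$, $\alpha_i'$, and $\beta_i'$ are $K$-invariant, and $\nu_i(\mu')=\alpha_i'+\beta_i'$.

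If $x\notin Z$, then $gx\in Z$ for at most four elements $g\in K$. The sizes of the F{\o}lner sets tend to infinity, so $\widehat{\beta_i'}(x)=0$. Since $K$ fixes $\A^{k-1}$ pointwise, $\alpha_i$ and $\alpha_i'$ have the same image under the restriction map $D_n\to D_{k-1}$. Thus $\alpha_i'$-almost every character is continuous on $\A^{k-1}$.

Write $\alpha_i'=\alpha_i''+\gamma_i$, where $\alpha_i''$ is the restriction of $\alpha_i'$ to the characters that are continuous on the plane of the coordinates $k,k+1$. Then $\alpha_i''$-almost every character is continuous on $\A^{k+1}$. We treat $\gamma_i$ by an argument from~\cite[Section~4]{KKV}. Write $D_n=D_2\times D_{n-2}$, where the first factor corresponds to this plane. For every Borel set $B\subseteq D_{n-2}$, the measure $\gamma_i(\,\cdot\times B)$ on $D_2$ is rotation-invariant and vanishes on the continuous characters. By Lemma~\ref{lem:rigidity}, it is a multiple of the Haar measure. Hence $\gamma_i$ is the product of the Haar measure of $D_2$ and a measure on $D_{n-2}$, and so $\widehat{\gamma_i}(x)=0$ unless $x_k=x_{k+1}=0$. The decomposition $\nu_i(\mu')=\alpha_i''+(\beta_i'+\gamma_i)$ shows that $\mu'$ is $(k+1)$-good.

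\textbf{Step 2.} Let $\mu$ be $n$-good. By dominated convergence, $\int|\xi(x)-1|\,d\alpha_i(\xi)\to0$ as $\|x\|\to0$. So $\widehat{\alpha_i}$ is uniformly continuous and extends to a continuous function $\psi_i$ on $\R^n$.

For $x\ne0$, the set $\{g\in SO_n(\R):gx\in Z\}$ is closed and nowhere dense. Since $\A^n$ is countable and $SO_n(\A)$ is dense in $SO_n(\R)$, there are $g_m\in SO_n(\A)$ tending to the identity such that each non-zero $x\in\A^n$ satisfies $g_mx\notin Z$ for all large $m$. Let $\PP\in\mathcal M$ be a subsequential limit of $\mu^{g_m}$. For $x\ne0$ we get $\E[f_i(0)f_i(x)]=\lim_m\psi_i(g_mx)=\psi_i(x)$. Translation invariance finishes the proof.
\end{proof}

From now on, $\Omega$ carries the measure $\PP$ of Lemma~\ref{lem:correlation}.

\begin{lemma}\label{lem:weights}
There are random variables $p_i(y)\colon\Omega\to[0,1]$, for $i\in[r]$ and $y\in\R^n$, with the following properties.
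\begin{enumerate}
\item For each $y$, we have $\sum_ip_i(y)=1$ almost surely. Each map $y\mapsto p_i(y)$ is uniformly continuous from $\R^n$ to $L^2(\PP)$.
\item For each $i$, the variables $f_i(x)-p_i(x)$, $x\in\A^n$, are pairwise orthogonal.
\item For every $\delta>0$ there is $\varepsilon>0$ such that, for all $i$, all $y\in\R^n$, and every random variable $g$ with $|g|\le1$, the inequality
\[
\bigl|\E[gf_i(x)]-\E[gp_i(y)]\bigr|\le2\delta
\]
holds for all but at most $\delta^{-2}$ points $x\in\A^n$ with $\|x-y\|<\varepsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $y$ and $N$, choose $N$ distinct points of $\A^n$ within distance $1/N$ of $y$, and let $a_{i,N}$ be the average of $f_i(x)$ over these points. By Lemma~\ref{lem:correlation}, $\E[a_{i,N}a_{i,M}]\to\psi_i(0)$ as $N,M\to\infty$, because the proportion of pairs of equal points tends to zero. So $(a_{i,N})_N$ is a Cauchy sequence in $L^2(\PP)$, and we let $p_i(y)$ be its limit. These limits take values in $[0,1]$ and sum to $1$. The same computation gives
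\[
\E[p_i(y)p_i(y')]=\psi_i(y-y')\quad\text{and}\quad\E[p_i(y)f_i(x)]=\psi_i(y-x)=\psi_i(x-y)
\]
for all $y,y'\in\R^n$ and $x\in\A^n$. Hence $\|p_i(y)-p_i(y')\|_2^2=2\psi_i(0)-2\psi_i(y-y')$, which proves~(1). Expanding the inner product proves~(2).

For~(3), choose $\varepsilon$ so that $\|p_i(x)-p_i(y)\|_2\le\delta$ whenever $\|x-y\|<\varepsilon$. The variables in~(2) have norm at most $1$, so Bessel's inequality gives $\sum_x|\E[g(f_i(x)-p_i(x))]|^2\le1$. At most $\delta^{-2}$ terms of this sum exceed $\delta^2$.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:limit} and Proposition~\ref{pro:limits}}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Let $\Omega$ be the set of $r$-colorings of $\A^n$ with no monochromatic (induced) unit-copy of $H$. It is non-empty, closed, and invariant, so Lemma~\ref{lem:weights} applies. We claim that if $y_1,\dots,y_h$ are as in the definition of an (induced) $H$-limit, then for every color $i$,
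\begin{equation}\label{eq:zero}
p_i(y_1)\cdots p_i(y_h)=0\quad\text{almost surely}.
\end{equation}
Suppose that this product has expectation $\kappa>0$. Put $\delta=\kappa/(4h)$, take $\varepsilon$ from Lemma~\ref{lem:weights}~(3), fix $N>\delta^{-2}$, and let $\cT$ be an $N$-branching set for this $\varepsilon$.

We may assume that all points occurring in $\cT$ lie in $\A^n$. Indeed, enclose each point in a small open box with rational corners. Membership in these boxes, the equalities and non-equalities between the points, and the unit and non-unit distances are finitely many polynomial conditions over $\mathbb Q$. They have a real solution, so by the Tarski--Seidenberg principle they have one in the real closed field $\A$.

We choose $x_1,\dots,x_h$ one at a time, so that $x_1,\dots,x_j$ is always the beginning of a member of $\cT$. There are at least $N$ candidates for $x_j$. We take one that satisfies the inequality of Lemma~\ref{lem:weights}~(3) for $y=y_j$ and $g=\prod_{l<j}f_i(x_l)\prod_{l>j}p_i(y_l)$. In the end,
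\[
\E[f_i(x_1)\cdots f_i(x_h)]\ge\kappa-2h\delta>0.
\]
This contradicts the definition of $\Omega$ and proves~\eqref{eq:zero}.

Now let $X\subseteq\R^n$ be finite. Choose $\omega\in\Omega$ at which $\sum_ip_i(y)=1$ for all $y\in X$, and at which all of the finitely many products~\eqref{eq:zero} with $y_1,\dots,y_h\in X$ vanish. Give each $y\in X$ a color $i$ with $p_i(y)(\omega)>0$. Then no (induced) $H$-limit contained in $X$ is monochromatic. The theorem follows by compactness.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:limits}~(1)]
We use the orthogonal circles of Lenz, see~\cite{Erd}, which also appear in~\cite[Section~5]{ALS}. After an isometry, the unit-copy of $K_m$ consists of the points $e_{2i}/\sqrt2$, $i\in[m]$. Let $\Sigma_i$ be the circle of radius $1/\sqrt2$ about the origin in the plane spanned by $e_{2i-1}$ and $e_{2i}$. Points on different circles are at distance $1$. Assign to each vertex in the $i$th part of $H$ a set of $N$ points of $\Sigma_i$ close to $e_{2i}/\sqrt2$, with all these sets disjoint. Their Cartesian product is the required $N$-branching set.
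\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:limits}~(2)]
Let $V(H)=[h]$. The homomorphism gives points $y_1,\dots,y_h$ of the unit-copy of $G$ with $\|y_j-y_l\|=1$ for all $jl\in E(H)$. We may assume that $y_h=0$. Let $M_0$ be the Gram matrix of $y_1,\dots,y_{h-1}$. By the polar decomposition, these vectors are the columns of $QM_0^{1/2}$ for some $n\times(h-1)$ matrix $Q$ with orthonormal columns.

Take a regular unit simplex on $[h]$ and slightly lengthen the pairs that are non-edges of $H$. This is possible because positive definiteness is an open condition, and it gives an affinely independent induced unit-copy of $H$. Let $M_1$ be its Gram matrix, with vertex $h$ at the origin.

For $0<t\le1$ the matrix $M_t=(1-t)M_0+tM_1$ is positive definite. So the columns of $QM_t^{1/2}$, together with the origin, are $h$ affinely independent points. They tend to $y_1,\dots,y_h$ as $t\to0$. Each squared distance between them is an affine function of $t$. For an edge of $H$ it is identically $1$, and for a non-edge it differs from $1$ at $t=1$. Thus, for small $t>0$, we obtain an affinely independent induced unit-copy $x_1,\dots,x_h$ of $H$ with $\|x_j-y_j\|<\varepsilon$ for all $j$.

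Consider any copy with these properties. Small translations give infinitely many positions for $x_1$. For $j\ge2$, the affine hull of $x_1,\dots,x_{j-1}$ has dimension $j-2\le n-2$ and misses $x_j$. So small rotations of the copy about this hull give infinitely many positions for $x_j$. These motions preserve the listed properties, and applying them for $j=1,\dots,h$ in turn produces an $N$-branching set.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:limits}~(3)]
Going around the given cycle, and then back and forth along one edge, we obtain a closed walk $y_1,\dots,y_k$ with unit steps. An odd number of parallel unit vectors cannot sum to zero. So, after a cyclic shift, $y_{k-1},y_k,y_1$ are not collinear. Hence there is $0<\varepsilon'<\varepsilon$ such that, whenever $x_1$ and $x_{k-1}$ are within $\varepsilon'$ of $y_1$ and $y_{k-1}$, the set $\Sigma=S(x_1)\cap S(x_{k-1})$ is an $(n-2)$-dimensional sphere passing within $\varepsilon$ of $y_k$.

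Choose $x_1$ within $\varepsilon'$ of $y_1$. For $2\le j\le k-1$, a non-empty relatively open part of $S(x_{j-1})$ lies within $\varepsilon'$ of $y_j$. Choose $x_j$ there, avoiding the earlier points and the spheres $S(x_1),\dots,S(x_{j-2})$. Finally, $\Sigma$ has positive dimension and lies in no unit sphere other than $S(x_1)$ and $S(x_{k-1})$. So we can choose $x_k\in\Sigma$ within $\varepsilon$ of $y_k$ that completes an induced cycle. Every step offers infinitely many choices, and keeping $N$ of them each time gives an $N$-branching set.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:limits}~(4)]
Order $V(H)$ as $v_1,\dots,v_h$ so that each vertex has at most $d$ earlier neighbors. Let $G$ be the graph on the words of lengths $1,\dots,h$ over $[N]$ in which a word of length $j$ is joined to its prefix of length $l<j$ whenever $v_lv_j\in E(H)$. Order the words by length. Then each has at most $d$ earlier neighbors, and $G$ inherits a bipartition $(A,B)$ from $H$.

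It suffices to find an induced unit-copy of $G$ with $A$ within $\varepsilon$ of $0$ and $B$ within $\varepsilon$ of $e_n$. Indeed, the sequences of prefixes of the words of length $h$ then form an $N$-branching set of induced unit-copies of $H$.

For $\lambda>0$ and parameters $(s_v,t_v)\in\R^{n-1}\times\R$, put $q_v=\|s_v\|^2/2-t_v$. Place $v$ at $(\lambda s_v,\lambda^2q_v)$ if $v\in A$, and at $(\lambda s_v,1-\lambda^2q_v)$ if $v\in B$. For fixed $\lambda$, both maps from parameters to points are diffeomorphisms of $\R^n$. Expanding the squared distance shows that $u\in A$ and $v\in B$ are at distance $1$ if and only if
\begin{equation}\label{eq:edge}
t_u+t_v-s_u\cdot s_v+\tfrac12\lambda^2(q_u+q_v)^2=0.
\end{equation}

\textbf{Step 1.} We solve~\eqref{eq:edge} with $\lambda=0$ for all edges of $G$, so that any $d$ or fewer of the vectors $s_v$ are affinely independent. Suppose that the next vertex $v$ has $k\le d$ earlier neighbors. If $k=0$, then $s_v$ is free. Otherwise, eliminating $t_v$ leaves $k-1$ independent linear equations for $s_v$. In both cases $s_v$ ranges over a flat of dimension at least $n-d\ge d-1$. So it can be chosen outside the affine hulls of all sets of at most $d-1$ earlier vectors.

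\textbf{Step 2.} We prove the following by induction on $j$. For every $\eta>0$ and all sufficiently small $\lambda>0$, the parameters of the first $j$ vertices can be changed by less than $\eta$ so that the resulting points form an induced unit-copy of the subgraph on these vertices, and any $d+1$ or fewer of the points are affinely independent.

Let the $j$th vertex $v$ have earlier neighbors $u_1,\dots,u_k$. At the solution from Step~1, the gradients of the $k$ equations~\eqref{eq:edge} with respect to $(s_v,t_v)$ are the linearly independent vectors $(-s_{u_l},1)$. Apply the induction hypothesis with a sufficiently small $\eta'\le\eta$, and let $\lambda$ be small. The implicit function theorem gives a solution $(s_v,t_v)$, within $\eta/2$ of the old one, at which the gradients are still independent.

If $k\ge1$, the intersection $\Sigma$ of the unit spheres about $u_1,\dots,u_k$ is therefore a sphere of dimension $n-k\ge1$. Its affine hull has dimension $n-k+1\ge d$, so $\Sigma$ does not lie in the affine hull of $d$ or fewer earlier points. The points equidistant from all of $\Sigma$ form a flat of dimension $k-1$, which must be the affine hull of $u_1,\dots,u_k$. By the induction hypothesis this flat contains no other earlier point. So $\Sigma$ does not lie in the unit sphere about an earlier non-neighbor of $v$. If $k=0$, both conclusions hold for $\Sigma=\R^n$.

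These finitely many flats and spheres meet $\Sigma$ in nowhere dense subsets of $\Sigma$. Moving $v$ slightly along $\Sigma$ to avoid them completes the induction. Finally, we take $\eta=1$ and let $\lambda\to0$. Then the points of $A$ tend to $0$ and those of $B$ tend to $e_n$.
\end{proof}

\section{Proofs of the results on bipartite and arbitrary graphs}\label{sec:general}

\subsection{The lower bounds}

Theorem~\ref{thm:bip}~(1) is the case $m=2$ of Theorem~\ref{thm:general}~(1). We give a separate proof that avoids Lemma~\ref{lem:rigidity}.

\begin{proof}[Proof of Theorem~\ref{thm:bip}~(1)]
By~\eqref{eq:trivial}, it suffices to prove that $\ch n{K_{t,t}}\ge\chi(\R^n)$ for every $t$. Suppose that $r<\chi(\R^n)$ and that the compact set $\Omega$ of $r$-colorings of $\R^n$ with no monochromatic unit-copy of $K_{t,t}$ is non-empty.

Write $\R^n=\mathbb C\times\mathbb C\times\R^{n-4}$. Let $\Gamma$ be the group generated by the translations and the maps $(a,b,c)\mapsto(\zeta a,\zeta'b,c)$ with $|\zeta|=|\zeta'|=1$. It is solvable, and hence amenable as a discrete group. So $\Omega$ carries a $\Gamma$-invariant probability measure.

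By compactness, some finite set $X\subseteq\R^n$ contains a monochromatic unit pair in each of its $r$-colorings. After rotating $X$, we may assume that every difference of two distinct points of $X$ has both complex coordinates non-zero. Some unit pair $x,y\in X$ receives some fixed color, say red, with probability $\delta>0$. Write $y-x=(a,b,c)$ and put
\[
A=\{(-\zeta a,0,0):\zeta^N=1\},\qquad B=\{(0,\zeta b,c):\zeta^N=1\}.
\]
These are disjoint sets of $N$ points each. Every pair in $A\times B$ is the image of $(x,y)$ under an element of $\Gamma$. So it is a unit pair, and it is red with probability $\delta$. The expected number of red pairs in $A\times B$ is thus $\delta N^2$. On the other hand, in every coloring from $\Omega$ one of the sets $A,B$ has fewer than $t$ red points, so there are fewer than $tN$ red pairs. This is a contradiction for $N>t/\delta$.
\end{proof}

If every unit-copy of $G$ in $\R^n$ is an $H$-limit, then Theorem~\ref{thm:limit} gives $\ch nG\le\ch nH$. If every unit-copy of $G$ is an induced $H$-limit, it gives $\ch nG\le\chind nH$. We combine this with Proposition~\ref{pro:limits}.

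\begin{proof}[Proof of Theorem~\ref{thm:bip}~(2) and Theorem~\ref{thm:cycles}~(1)--(2)]
Proposition~\ref{pro:limits}~(4) gives $\chi(\R^n)\le\chind nH$, and Theorem~\ref{thm:bip}~(2) follows from~\eqref{eq:trivial}. Even cycles are bipartite and $2$-degenerate, which yields Theorem~\ref{thm:cycles}~(1). For $n\ge3$ and odd $k\ge k'\ge3$, Proposition~\ref{pro:limits}~(3) gives $\ch n{C_{k'}}\le\chind n{C_k}\le\ch n{C_k}$. This proves Theorem~\ref{thm:cycles}~(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The two inequalities follow from Proposition~\ref{pro:limits}~(1) and~(2). The equalities follow from~\eqref{eq:trivial}, applied with $G=K_m$ and $G=\operatorname{core}(H)$.
\end{proof}

\subsection{Sharpness of the dimensions}\label{sec:sharp}

If every point of a set $A$ is at distance $1$ from every point of a set $B$, then $(a-a')\cdot(b-b')=0$ for all $a,a'\in A$ and $b,b'\in B$. Three points of a sphere are never collinear. So, for $m\ge2$, the parts of a unit-copy of the complete $m$-partite graph $H=K_{3,\dots,3}$ span $m$ pairwise orthogonal planes. Hence $\ch{2m-1}H=1<\ch{2m-1}{K_m}$, and the dimensions in Theorems~\ref{thm:bip}~(1) and~\ref{thm:general}~(1) are optimal.

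Now let $d\ge2$. For each vertex $v$ of $K_{d,d+1}$, add a new vertex $v'$ adjacent to all other vertices in the part of $v$. The resulting graph $H$ is bipartite and $d$-degenerate. Consider an induced unit-copy of $H$, and let $u,v$ lie in different parts of $K_{d,d+1}$. The affine function $x\mapsto\|x-v'\|^2-\|x-u\|^2$ is non-zero at $v$ and vanishes on the rest of the part of $v$. So both parts are affinely independent, and they span orthogonal flats of dimensions $d-1$ and $d$. Hence $\chind{2d-2}H=1$, and the dimension in Theorem~\ref{thm:bip}~(2) is optimal.

\section{Proof of the result on odd cycles in the plane}\label{sec:plane}

Fix an odd integer $k\ge5$, and identify $\R^2$ with $\mathbb C$. In the plane the last vertex of a cycle has at most two possible positions, so Theorem~\ref{thm:limit} is of no use. We move the last two vertices together instead.

Call a closed walk $y=(y_1,\dots,y_k)$ with unit steps \emph{bent} if neither $y_{k-2},y_{k-1},y_k$ nor $y_{k-1},y_k,y_1$ are collinear. For a function $q$ on $\R^2$, put
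\[
\Phi_q(y)=q(y_1)\cdots q(y_{k-2})\cdot\max\{0,\,q(y_{k-1})+q(y_k)-1\}.
\]
We write $y+t$ for the translate of the walk by $t\in\R^2$.

\subsection{A lemma on measurable functions}

The next proof adapts Falconer's argument~\cite{Fal}, from which we take the use of a boundary point and of the circles of radii $1$ and $\sqrt3$ about it.

\begin{lemma}\label{lem:half}
Let $p\colon\R^2\to[0,1]$ be measurable. Suppose that, for every bent walk $y$ and each $q\in\{p,1-p\}$, we have $\Phi_q(y+t)=0$ for almost all $t$. Then $p=1/2$ almost everywhere.
\end{lemma}

\begin{proof}
Call a point $x$ \emph{regular} if there is a number $c$ such that the average of $|p-c|$ over the disc of radius $\rho$ about $x$ tends to $0$ as $\rho\to0$. By Lebesgue's theorem, the remaining points form a Borel null set $M$. After changing $p$ on a null set, we may assume that $p$ is Borel and that $p(x)=c$ at every regular point. Call a point \emph{mixed} if both $\{p>0\}$ and $\{p<1\}$ have positive upper density at it.

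\textbf{Step 1.} Let $o$ be a mixed point, and suppose that the circles of radii $1$ and $\sqrt3$ about $o$ meet $M$ in sets of length zero. We show that $p=1/2$ at almost every point of the larger circle.

Let $q\in\{p,1-p\}$. Consider a bent walk in which $y_{k-1}$ and $y_k$ are regular, and each of $y_1,\dots,y_{k-2}$ is either $o$ or a regular point with $q>0$. Then
\begin{equation}\label{eq:sum}
q(y_{k-1})+q(y_k)\le1.
\end{equation}
Indeed, the set of $t$ with $q(o+t)>0$ has positive upper density at $0$. If~\eqref{eq:sum} failed, all the other factors of $\Phi_q(y+t)$ would be positive on a set of density $1$ at $0$, contrary to the hypothesis.

Let $a,a'\in S(o)$ be regular points at distance $1$. If $q(a)>0$, then~\eqref{eq:sum} for the bent walk $(o,a,o,\dots,a,o,a,a')$ gives $q(a)+q(a')\le1$. If $q(a)=0$, this inequality is trivial. It holds for both choices of $q$, so
\begin{equation}\label{eq:unit}
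p(a)+p(a')=1.
\end{equation}

Next, let $w,w'$ be points of the larger circle at distance $1$. Each of the sets $S(w)\cap S(o)$ and $S(w')\cap S(o)$ is a unit pair. For almost all such $w,w'$, all the points involved are regular. By~\eqref{eq:unit} there are then $a\in S(w)\cap S(o)$ and $a'\in S(w')\cap S(o)$ with $q(a),q(a')>0$. The walk $(a',o,a,\dots,o,a,w,w')$ is bent. Indeed, if $a,w,w'$ were collinear, then $a\in\{w',2w-w'\}$, but both of these points are at distance at least $\sqrt3$ from $o$. The triple $w,w',a'$ is symmetric. Applying~\eqref{eq:sum} for both choices of $q$ gives $p(w)+p(w')=1$.

So $u(\theta)=p(o+\sqrt3e^{\ii\theta})-1/2$ satisfies $u(\theta+\alpha)=-u(\theta)$ almost everywhere, where $\cos\alpha=5/6$. Since $2\cos\alpha=5/3$ is not an algebraic integer, $e^{\ii\alpha}$ is not a root of unity. In particular $e^{\ii m\alpha}\ne-1$ for every integer $m$, and hence all Fourier coefficients of $u$ vanish.

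\textbf{Step 2.} We show that $W=\{0<p<1\}$ has positive measure. Otherwise, $p$ is almost everywhere the indicator of a set $R$. Then $p\in\{0,1\}$ at the regular points, and $M$ is exactly the set of mixed points. The constant functions $0$ and $1$ violate the hypothesis, so both $R$ and its complement have positive measure.

Sliding a small square from a density point of $R$ to one of its complement, we find a closed square in which $R$ has density exactly $1/2$. Its four quarters have average density $1/2$. Sliding again, we find inside it a square of half the side length with density $1/2$, and so on. The common point of these nested squares is mixed, so $M$ contains a point $o$.

By Step~1, for every point of $M$, one of the two circles about that point meets $M$ in positive length. We use this twice and apply Fubini's theorem. It follows that there are $\rho,\rho'\in\{1,\sqrt3\}$ such that $o+\rho e^{\ii\theta}+\rho'e^{\ii\theta'}\in M$ for a set of pairs $(\theta,\theta')$ of positive measure. The Jacobian $\rho\rho'\sin(\theta'-\theta)$ of this map is non-zero almost everywhere. So $M$ has positive area, a contradiction.

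\textbf{Step 3.} By the density theorem and Fubini's theorem, almost every $o\in W$ satisfies the assumptions of Step~1. So, for almost every $o\in W$, almost every point at distance $\sqrt3$ from $o$ lies in $W$ and again satisfies these assumptions. For such $o$ we have $p(o+\sqrt3e^{\ii\theta}+\sqrt3e^{\ii\theta'})=1/2$ for almost all $(\theta,\theta')$. Thus $p=1/2$ almost everywhere in the disc of radius $2\sqrt3$ about $o$. Almost every point of this disc can serve as a new $o$, and repeating the argument covers the plane.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cycles}~(3)}

\begin{proof}[Proof of the upper bound]
Color $(x_1,x_2)$ by $\lfloor2x_2\rfloor\bmod3$. Points of one color in different strips are more than $1$ apart, so a monochromatic unit-copy of $C_{2\ell+1}$ lies in a single strip. The horizontal length of each of its edges is then in $(\sqrt3/2,1]$. Going around the cycle, we make at least $\ell+1$ steps in one horizontal direction and at most $\ell$ in the other. Hence $(\ell+1)\sqrt3/2<\ell$, which is false for $\ell\le6$.
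\end{proof}

\begin{proof}[Proof of the lower bound]
Suppose that $\chind2{C_k}\le2$. Let $\Omega$ be the set of $2$-colorings of $\A^2$ with no monochromatic induced unit-copy of $C_k$, and apply Lemma~\ref{lem:weights}. We shall use that algebraic points are dense on every unit circle with an algebraic center, and that two distinct such circles meet in at most two points, both algebraic.

\textbf{Step 1.} We show that $\E\,\Phi_{p_i}(y)=0$ for every bent walk $y$ and each color $i$. Suppose that this expectation is $\kappa>0$. Put $\delta=\kappa/(4k)$ and take $\varepsilon$ from Lemma~\ref{lem:weights}~(3).

Consider the equation $\|(x_{k-2}+e^{\ii\theta})-(x_1+e^{\ii\theta'})\|^2=1$. Since $y$ is bent, the partial derivatives of its left side in $\theta$ and in $\theta'$ are non-zero at the solution given by $y$. By the implicit function theorem, there is $0<\varepsilon'<\varepsilon$ with the following property. If $x_1$ and $x_{k-2}$ are within $\varepsilon'$ of $y_1$ and $y_{k-2}$, then there are an arc $I\subseteq S(x_{k-2})$ within $\varepsilon$ of $y_{k-1}$ and an injective map $\tau\colon I\to S(x_1)$ with values within $\varepsilon$ of $y_k$, such that $\|a-\tau(a)\|=1$ for all $a\in I$.

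Choose an induced path $x_1,\dots,x_{k-2}$ in $\A^2$ with $\|x_j-y_j\|<\varepsilon'$, one vertex at a time. Each vertex has infinitely many candidates. So, as in the proof of Theorem~\ref{thm:limit}, we can replace each $p_i(y_j)$ by $f_i(x_j)$ at a cost of at most $2\delta$. Let $g$ be the indicator of the event that the path has color $i$ and $p_i(y_{k-1})+p_i(y_k)>1$. We have obtained
\[
\E\bigl[g\cdot(p_i(y_{k-1})+p_i(y_k)-1)\bigr]\ge\kappa-2(k-2)\delta.
\]
For all but finitely many $a\in I\cap\A^2$, the points $x_1,\dots,x_{k-2},a,\tau(a)$ form an induced unit-copy of $C_k$ in $\A^2$, and Lemma~\ref{lem:weights}~(3) applies to both $a$ and $\tau(a)$. For such $a$,
\[
\E\bigl[g\cdot(f_i(a)+f_i(\tau(a))-1)\bigr]\ge\kappa-2k\delta>0.
\]
The integrand is positive only if the whole cycle has color $i$, which contradicts the definition of $\Omega$.

\textbf{Step 2.} Since $y\mapsto p_1(y)$ is continuous in $L^2(\PP)$, it has a version $p(y,\omega)$ that is jointly measurable. Fix a countable dense set of bent walks. By Step~1 and Fubini's theorem, for almost every $\omega$ the function $p(\cdot,\omega)$ satisfies the hypothesis of Lemma~\ref{lem:half} for all walks in this set. Translations are continuous in $L^1_{\mathrm{loc}}(\R^2)$, and $\Phi_q(y)$ is a Lipschitz function of the values $q(y_j)$. So the hypothesis holds for all bent walks, and $p(\cdot,\omega)=1/2$ almost everywhere.

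By Fubini's theorem and continuity, $p_1(y)=1/2$ almost surely for every $y$. Lemma~\ref{lem:weights}~(2) now says that the signs $s(x)=2f_1(x)-1$, $x\in\A^2$, are orthonormal. It remains to rule this out.

\textbf{Step 3.} Put $L=2^k$, and let $v$ be a point close to a point $x$. For $a\in S(x)$, the circles $S(a)$ and $S(v)$ meet in two points $\tau_v^+(a)$ and $\tau_v^-(a)$. In angular coordinates, the maps $\tau_v^\pm\colon S(x)\to S(v)$ tend in $C^1$ to the rotations by $\pm\pi/3$ as $v\to x$. So they are orientation-preserving diffeomorphisms when $v$ is close enough to $x$.

Put $B_v=(\tau_v^-)^{-1}\circ\tau_v^+$. The points $x,a,\tau_v^+(a),B_v(a)$ form a rhombus, so $\tau_v^+(a)=a+B_v(a)-x$. Thus the map $B_v$ determines the circle $S(v)$, and hence $v$. Consequently, there is $\varepsilon_0>0$ such that, for distinct $v,v'$ within $\varepsilon_0$ of $x$, the map
\[
T=B_{v'}^{-1}\circ B_v\colon S(x)\to S(x)
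\]
is an orientation-preserving homeomorphism, is not the identity, and moves each point by an angle less than $2\pi/L$. If $T(a)\ne a$, then the points $a,T(a),\dots,T^{L-1}(a)$ advance strictly in one direction by less than a full turn. So they are distinct.

Choose distinct points $x=x_1,x_2,\dots,x_{k-3},v,v'$ of $\A^2$, one at a time, so that both $x_1,\dots,x_{k-3},v$ and $x_1,\dots,x_{k-3},v'$ are induced paths. We keep their vertices alternately close to the two ends of a fixed unit segment. As $k-3$ is even, we can ensure that $v$ and $v'$ are within $\varepsilon_0$ of $x$. Each of the $k-1$ points has infinitely many candidates, and $p_1=1/2$. So, by Lemma~\ref{lem:weights}~(3), we can also ensure that the event $\cE$ that all of them have color $1$ has probability as close to $2^{-(k-1)}$ as we wish. In particular, we may assume that
\begin{equation}\label{eq:event}
\PP(\cE)>1/L.
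\end{equation}

A \emph{link} is a unit pair $(a,b)$ of algebraic points with $a\in S(x)$ and $b\in S(v)\cup S(v')$. Each point lies in finitely many links. So all but finitely many links close one of the two paths to an induced unit-copy of $C_k$. For such a link, $s(a)=s(b)=1$ is impossible on $\cE$, and therefore
\[
\PP\bigl(\cE\text{ and }s(a)=s(b)\bigr)=-\tfrac12\,\E\bigl[\mathbf 1_{\cE}\,(s(a)+s(b))\bigr].
\]
Fix $\delta>0$. By Bessel's inequality, this probability is less than $\delta$ for all links outside a finite exceptional set.

For an algebraic point $a\in S(x)$, the walk
\[
a,\quad\tau_v^+(a),\quad B_v(a),\quad\tau_{v'}^+(T(a)),\quad T(a)
\]
consists of four links. Continue it up to $T^{L-1}(a)$. Each of the resulting $4(L-1)$ links is an injective function of $a$, and infinitely many algebraic points $a$ satisfy $T(a)\ne a$. So we can choose such an $a$ for which none of these links is exceptional. With probability at least $\PP(\cE)-4L\delta$, the signs alternate along the whole walk, and then $s(a)=s(T(a))=\dots=s(T^{L-1}(a))$. By orthonormality,
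\[
L=\E\Bigl(\sum_{j=0}^{L-1}s(T^j(a))\Bigr)^2\ge L^2\bigl(\PP(\cE)-4L\delta\bigr).
\]
Letting $\delta\to0$ gives $\PP(\cE)\le1/L$, contrary to~\eqref{eq:event}.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:open}

\subsection{Dimensions two and three}

By Theorem~\ref{thm:bip}, the equality $\ch nH=\chi(\R^n)$ can fail for a bipartite graph only if $n\le3$. In the plane, Moore and Sagdeev~\cite{MS} proved that $\chind2{C_4}\ge3$, and the upper bound $4$ is from~\cite{ALS}. Our methods do not close this gap.

\begin{question}
Is $\ch2{C_4}=4$?
\end{question}

In dimension three the equality holds for all $2$-degenerate bipartite graphs. It fails for $K_{3,3}$, but only because this graph has no unit-copy there.

\begin{question}
Is there a bipartite graph $H$ with $1<\ch3H<\chi(\R^3)$?
\end{question}

\subsection{Non-bipartite graphs}

For $n\ge3$, the numbers $\ch n{C_{2\ell+1}}$ form a non-decreasing sequence that is eventually equal to $\lceil\chi(\R^n)/2\rceil$. We do not know how soon this value is reached.

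\begin{question}
Is $\ch3{C_5}=\lceil\chi(\R^3)/2\rceil$?
\end{question}

Finally, \cite[Question~10]{ALS} asks whether $\ch n{H_1\sqcup H_2}=\min\{\ch n{H_1},\ch n{H_2}\}$ for large $n$. Theorem~\ref{thm:general}~(2) confirms this for $n\ge|V(H_1)|+|V(H_2)|$ whenever one of the two graphs has a homomorphism to the other. We leave the remaining case open.

\begin{thebibliography}{99}

\bibitem{AAS} N.~Alm\'asi, M.~Axenovich, and A.~Sagdeev, \emph{Vertex-Ramsey theorems for Cartesian powers of graphs}, arXiv:2608.07102 (2026).

\bibitem{ALS} M.~Axenovich, D.~Liu, and A.~Sagdeev, \emph{Ramsey problems for graphs in Euclidean spaces and Cartesian powers}, arXiv:2512.15516 (2025, revised 2026).

\bibitem{dBE} N.~G.~de Bruijn and P.~Erd\H{o}s, \emph{A colour problem for infinite graphs and a problem in the theory of relations}, Indag. Math. \textbf{13} (1951), 371--373.

\bibitem{Dav} J.~Davies, \emph{Measurable obstructions for unmeasurable colourings}, arXiv:2610.12301 (2026).

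\bibitem{Erd} P.~Erd\H{o}s, \emph{On sets of distances of $n$ points in Euclidean space}, Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl. \textbf{5} (1960), 165--169.

\bibitem{EGMRSS} P.~Erd\H{o}s, R.~L.~Graham, P.~Montgomery, B.~L.~Rothschild, J.~Spencer, and E.~G.~Straus, \emph{Euclidean Ramsey theorems I}, J. Combin. Theory Ser. A \textbf{14} (1973), 341--363.

\bibitem{Fal} K.~J.~Falconer, \emph{The realization of distances in measurable subsets covering $\R^n$}, J. Combin. Theory Ser. A \textbf{31} (1981), 184--189.

\bibitem{dG} A.~D.~N.~J.~de Grey, \emph{The chromatic number of the plane is at least 5}, Geombinatorics \textbf{28} (2018), 18--31.

\bibitem{KKV} M.~Koshelev, A.~Kupavskii, and V.~Voronov, \emph{Ordinary and measurable colorings of Euclidean three-space}, arXiv:2610.18907 (2026).

\bibitem{MS} K.~Moore and A.~Sagdeev, \emph{Any 2-coloring of the plane contains monochromatic unit rhombuses}, arXiv:2604.15466 (2026).

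\bibitem{OAI} OpenAI, \emph{The Euclidean plane is not five-colorable}, preprint, September 23, 2026, \url{https://github.com/openai/math}.

\end{thebibliography}

\end{document}
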